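\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\tpl}{\mathit{tpl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}[1]{[\![#1]\!]}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical Trees: A Renewal Analysis]{Canonical Trees as Sequences of Blocks:\\ A Renewal Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuberger, Krenn and Wagner found the limiting behaviour of five parameters of a random canonical $t$-ary tree: the height, the number of distinct depths of leaves, the width, the number of leaves on the last level and the path length.

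We give short proofs of all five laws by cutting the tree at every level with a single internal vertex. The resulting blocks are independent, apart from the condition on their total size. The limit laws then follow for all $t\ge2$ at once and without a computer. We also show that the variance constant of the path length is $t^2/3$ times that of the height, and we correct the constant for the width.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $t\ge2$. The following three kinds of objects are in bijection, see~\cite{EHP}.
\begin{enumerate}
\item \emph{Partitions} $1=t^{-x_1}+\dots+t^{-x_\tau}$ with integers $0\le x_1\le\dots\le x_\tau$.
\item \emph{Canonical compact prefix-free codes} over $t$ letters. The $x_i$ are the word lengths.
\item \emph{Canonical trees}: rooted plane trees in which every vertex has $0$ or $t$ children and, on each level, the leaves stand to the left of the internal vertices. The $x_i$ are the depths of the leaves.
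\end{enumerate}
We work with trees. The \emph{size} $n(T)$ is the number of internal vertices. We write $\calT_n$ for the set of trees of size $n$, and $\P_n$, $\E_n$, $\Var_n$ refer to the uniform distribution on it.

The growth of $|\calT_n|$ was determined by Boyd~\cite{Boyd}, by Koml\'os, Moser and Nemetz~\cite{KMN} and by Flajolet and Prodinger~\cite{FP}, and more precisely by Elsholtz, Heuberger and Prodinger~\cite{EHP}. The shape of a random tree was described by Heuberger, Krenn and Wagner~\cite{HKW}. Their main result consists of the following five laws, which we reprove.
\begin{enumerate}
\item The \emph{height} $h(T)$ has linear mean and variance and obeys a central and a local limit theorem (Theorem~\ref{thm:h}).
\item So does the \emph{number $d(T)$ of distinct depths of leaves} (Theorem~\ref{thm:d}).
\item The \emph{width} $w(T)$, the largest number of leaves on one level, is concentrated around a multiple of $\log n$ (Theorem~\ref{thm:w}).
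\item The \emph{number $m(T)$ of leaves on the last level} has a discrete limit (Theorem~\ref{thm:m}).
\item The \emph{path length} $\ell(T)$, the sum of the depths of all vertices, is asymptotically normal with quadratic mean and cubic variance (Theorem~\ref{thm:l}).
\end{enumerate}

In~\cite{HKW}, the generating function is a quotient of two alternating series. Positivity of the variances and the local limit theorems are obtained there from estimates for $t\ge30$ and interval arithmetic for each smaller $t$. The width needs infinite determinants and Perron--Frobenius theory. The path length needs expansions at a pole of order five, a mixing estimate and a limit theorem for dependent variables.

We replace all of this by one observation: a canonical tree is an arbitrary sequence of \emph{blocks}, and blocks are exponentially rarer than trees. The generating function becomes $1/(1-B)$, where $B$ has non-negative coefficients. Positivity of the variances and the condition for the local limit theorems can then be read off from three small blocks.

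The tools are classical. The encoding by level sequences is that of~\cite{KMN,FP}. Cutting at the returns to a fixed state is Doeblin's method for Markov chains. In combinatorial terms, we obtain a supercritical sequence~\cite[Section~V.2]{FS} and use its Boltzmann model~\cite{DFLS}. Section~\ref{sec:h} follows the method of Bender~\cite{Bender}, see also~\cite[Chapter~IX]{FS}. Banderier and Hitczenko~\cite{BH} use the triangle inequality in the same way for compositions with parts in a given set. Largest components of sequences were studied by Gourdon~\cite{Gourdon}, and Kopitzke~\cite{Kop} applies renewal theory to the Gini index of unrestricted compositions. As noted in~\cite{HKW}, the central limit theorems for $h$ and $d$ can also be derived from the infinite transfer matrices of Bender and Canfield~\cite{BC}. We know of no earlier use of the block decomposition for these five laws.

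We end with a remark on constants and scope. Sections~\ref{sec:gf} to~\ref{sec:l} prove the limit laws for every $t\ge2$, with exact expressions for all constants. The expansions of these constants in $t$ play no part in those proofs and are derived in the appendix. In them, $\eps$ denotes a number with $|\eps|\le1$ that may change at each occurrence. The theorems of~\cite{HKW} on the height, the width and the path length are recovered in full, including their explicit remainders, up to two corrections (Remarks~\ref{rem:w} and~\ref{rem:l}). We do not reproduce the numerical tables of~\cite{HKW}, the finite check of the remainder constants for $d$ when $t\le10$, the higher terms in $t$ for the moments of $m$, or the speed of convergence noted in the proof for the path length. For the extension of Theorem~\ref{thm:m} to forests, our exponential rate is not explicit (Remark~\ref{rem:m}). References to~\cite{HKW} are to its arXiv version.

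\section{The Generating Function}\label{sec:gf}

Let $c_i$ be the number of internal vertices of depth $i$. This identifies the trees of height $h$ with the sequences
\[
(c_0,\dots,c_{h-1}),\qquad c_0=1,\quad 1\le c_{i+1}\le tc_i.
\]
The one-vertex tree is the empty sequence. For $1\le i\le h$, level $i$ has $tc_{i-1}$ vertices, of which $tc_{i-1}-c_i$ are leaves, where $c_h=0$.

A \emph{block} is a non-empty such sequence whose only entry $1$ is $c_0$. Let $\calB$ be the set of blocks. Since a $1$ may follow any entry, \emph{every concatenation of blocks is a tree, and every tree arises exactly once in this way}. Appending a block turns one of the at least $t\ge2$ leaves on the last level into an internal vertex. Hence, for a concatenation $T=\beta_1\cdots\beta_L$ with $L\ge1$,
\begin{equation}\label{eq:add}
f(T)=\sum_i f(\beta_i)\quad\text{for } f\in\{n,h,d\},
\qquad w(T)\le\max_i w(\beta_i)\le w(T)+1.
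\end{equation}
In particular, trees are counted by $1/(1-B(q))$, where $B(q)=\sum_{\beta\in\calB}q^{n(\beta)}$.

Arbitrary finite sequences of integers $\ge2$ are counted, according to their sum, by
\[
C(q)=\frac{1-q}{1-q-q^2},
\]
which has radius of convergence $(\sqrt5-1)/2>0.61$. The series $B(q)$ is dominated coefficientwise by $qC(q)$. On the other hand, $(1,2)$ followed by any word in $2$ and $3$ is a block, so $B(q)$ dominates $q+q^3/(1-q^2-q^3)$. These bounds give $B(1/2)\le1<B(3/5)<\infty$. Thus there is a unique $q_0\in[1/2,3/5)$ with
\[
B(q_0)=1.
\]

The weights $q_0^{n(\beta)}$ therefore form a probability distribution on $\calB$. The symbols $\P$, $\E$, $\Var$ without index refer to a random block $\beta$ with this distribution. Put
\[
N=n(\beta),\qquad \nu=\E N,\qquad u_n=q_0^n|\calT_n|,
\]
with $u_n=0$ for $n<0$. If we concatenate independent copies of $\beta$, we pass through a given tree $T$ with probability $q_0^{n(T)}$. So $u_n$ is the probability of reaching size exactly $n$, and \emph{conditionally on this event, the tree obtained is uniform in $\calT_n$}.

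\begin{lemma}\label{lem:u}
There is an $R\in(q_0,3/5)$ such that $q_0$ is the only zero of $1-B(q)$ in $|q|\le R$. This zero is simple. With $\vartheta=q_0/R$ and any fixed $a\ge0$, we have
\begin{equation}\label{eq:u}
u_n=1/\nu+O(\vartheta^n),\qquad
\E\bigl(N^a\,|u_{n-N}-1/\nu|\bigr)=O(\vartheta^n).
\end{equation}
Moreover, all moments of $N$ are finite, and $\inf_{n\ge0}u_n>0$.
\end{lemma}

\begin{proof}
If $|q|\le q_0$ and $B(q)=1$, then equality holds in the triangle inequality, so $q^{n(\beta)}=q_0^{n(\beta)}$ for every block. The block $(1)$ gives $q=q_0$. As zeros are isolated, $R$ exists. Since $q_0B'(q_0)=\nu>0$, the zero is simple, and the residue theorem on $|q|=R$ gives the first estimate. That estimate holds trivially for $n<0$ as well. It implies the second one, because $\E(N^a\vartheta^{-N})=\sum_\beta n(\beta)^aR^{n(\beta)}<\infty$. Finally, $u_n>0$ for all $n\ge0$, and $u_n\to1/\nu$.
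\end{proof}

\section{The Height}\label{sec:h}

For $f\in\{h,d\}$, define
\begin{equation}\label{eq:const}
\mu_f=\frac{\E f(\beta)}{\nu},\qquad
\sigma_f^2=\frac{\E\bigl((f(\beta)-\mu_fN)^2\bigr)}{\nu}.
\end{equation}

\begin{theorem}\label{thm:h}
The height is asymptotically normal, with mean $\mu_hn+O(1)$ and variance $\sigma_h^2n+O(1)$, and it satisfies the local limit theorem~\eqref{eq:llt}. For all $t\ge2$,
\begin{align*}
\mu_h&=\frac12+\frac{t-2}{2^{t+3}}+\frac{2t^2+3t-8}{2^{2t+5}}
+\frac{9t^3+45t^2+2t-88}{2^{3t+8}}+\frac{0.55t^4}{2^{4t}}\eps,\\
\sigma_h^2&=\frac14+\frac{-t^2+5t-2}{2^{t+4}}
+\frac{-4t^3+4t^2+27t-14}{2^{2t+6}}+\frac{0.26t^4}{2^{3t}}\eps.
\end{align*}
\end{theorem}

The proof uses little more than additivity, so we give it in a form that also covers $d$.

\begin{proposition}\label{prop:add}
Let $f$ be an integer-valued parameter that is additive over blocks, with $0\le f(\beta)\le n(\beta)$ and with value $1$ on the block $(1)$. Suppose that the numbers $n(\beta)-f(\beta)$, $\beta\in\calB$, have greatest common divisor $1$. Define $\mu=\mu_f$ and $\sigma=\sigma_f$ by~\eqref{eq:const}. Then $\sigma>0$, $\E_nf=\mu n+O(1)$ and $\Var_nf=\sigma^2n+O(1)$. The parameter is asymptotically normal, and uniformly in the integer $k$,
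\begin{equation}\label{eq:llt}
\P_n(f=k)=\frac1{\sigma\sqrt{2\pi n}}\exp\Bigl(-\frac{(k-\mu n)^2}{2\sigma^2n}\Bigr)+O\Bigl(\frac1n\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
If $\sigma=0$, then $f(\beta)=\mu n(\beta)$ for all blocks. The block $(1)$ gives $\mu=1$, which contradicts the assumption on the greatest common divisor.

Let $B(q,s)=\sum_\beta q^{n(\beta)}e^{sf(\beta)}$, which converges for $|q|\max(1,|e^s|)<0.61$. By additivity,
\[
\E_ne^{sf}=\frac{q_0^n}{u_n}\,[q^n]\frac1{1-B(q,s)}.
\]
For small complex $s$, Lemma~\ref{lem:u} and Rouch\'e's theorem show that $1-B(q,s)$ has exactly one zero in $|q|\le R$. It is simple, so we can write it as $e^{-\Lambda(s)}$ with $\Lambda$ analytic and $\Lambda(0)=\log(1/q_0)$. For large $n$, the residue theorem gives
\begin{equation}\label{eq:qp}
\E_ne^{sf}=\exp\bigl(n(\Lambda(s)-\Lambda(0))+\Delta_n(s)\bigr),
\end{equation}
where the $\Delta_n$ are analytic and uniformly bounded on a fixed disc around $0$, and $\Delta_n(0)=0$. Differentiating the identity $\sum_\beta e^{sf(\beta)-n(\beta)\Lambda(s)}=1$ twice yields $\Lambda'(0)=\mu$ and $\Lambda''(0)=\sigma^2$. The derivatives of $\Delta_n$ at $0$ are bounded by Cauchy's estimate, so the claims on mean and variance follow.

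Let $\psi_n$ be the characteristic function of $(f-\mu n)/(\sigma\sqrt n)$. If $\delta>0$ is small enough, Taylor expansion in~\eqref{eq:qp} gives
\[
\psi_n(x)-e^{-x^2/2}=O\bigl(n^{-1/2}(|x|+|x|^3)e^{-x^2/4}\bigr)
\qquad\text{for } |x|\le\delta\sigma\sqrt n.
\]
This proves asymptotic normality.

Now suppose that $B(q,i\varphi)=1$ with $|q|\le q_0$ and $\varphi\in[-\pi,\pi]$. As in Lemma~\ref{lem:u}, we get $q^{n(\beta)}e^{i\varphi f(\beta)}=q_0^{n(\beta)}$ for every block. The block $(1)$ gives $q=q_0e^{-i\varphi}$. Then $e^{i\varphi(n(\beta)-f(\beta))}=1$ for every block, so $\varphi=0$. By compactness, there is an $R'>q_0$ such that $1/(1-B(q,i\varphi))$ is bounded for $|q|\le R'$ and $\delta\le|\varphi|\le\pi$. Hence $\E_ne^{i\varphi f}=O((q_0/R')^n)$ for these $\varphi$. Altogether,
\[
\int_{-\pi\sigma\sqrt n}^{\pi\sigma\sqrt n}\bigl|\psi_n(x)-e^{-x^2/2}\bigr|\,dx=O(n^{-1/2}),
\]
and Fourier inversion gives~\eqref{eq:llt}.
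\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
The block $(1,2)$ has $n-h=1$, so Proposition~\ref{prop:add} applies. The constants are evaluated in the appendix.
\end{proof}

\section{The Number of Distinct Depths of Leaves}

\begin{theorem}\label{thm:d}
For every $t\ge2$, the parameter $d$ is asymptotically normal, with mean $\mu_dn+O(1)$ and variance $\sigma_d^2n+O(1)$, and it satisfies~\eqref{eq:llt}. For $t\ge11$,
\begin{align*}
\mu_d&=\frac12+\frac{t-4}{2^{t+3}}+\frac{2t^2-t-14}{2^{2t+5}}
+\frac{9t^3+27t^2-76t-144}{2^{3t+8}}+\frac{0.06t^4}{2^{4t}}\eps,\\
\sigma_d^2&=\frac14+\frac{-t^2+9t-14}{2^{t+4}}
+\frac{-4t^3+20t^2+3t-54}{2^{2t+6}}+\frac{0.056t^4}{2^{3t}}\eps.
\end{align*}
\end{theorem}

\begin{proof}
For $t\ge3$, the block $(1,2)$ has $n-d=1$. For $t=2$, the blocks $(1,2)$ and $(1,2,2)$ have $n-d=2$ and $n-d=3$. So Proposition~\ref{prop:add} applies. For the constants, see the appendix.
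\end{proof}

\section{The Width}

\begin{theorem}\label{thm:w}
Let $\mu_w=(t-1)/\log(1/q_0)$. Then $\E_nw=\mu_w\log n+O(\log\log n)$, and for $\sigma>2$,
\[
\P_n\bigl(|w-\mu_w\log n|\ge\sigma\mu_w\log\log n\bigr)=O\bigl((\log n)^{2-\sigma}\bigr).
\]
For $t\ge10$,
\[
\mu_w=(t-1)\Bigl(\frac1{\log2}+\frac1{4\cdot2^t\log^22}+\frac{0.2t}{4^t}\eps\Bigr).
\]
\end{theorem}

By~\eqref{eq:add}, the width is essentially a maximum of independent variables, so we need the tail for one block. For real $K>0$ and integers $j\ge1$, put
\[
W(K)=\P(w(\beta)\ge K),\qquad M(K)=\P(m(\beta)\ge K),\qquad p_j=\P(m(\beta)=jt).
\]
A block with last entry $j\ge2$ is a block with $m\ge j$ followed by $j$. Together with $p_1=q_0$, this shows
\begin{equation}\label{eq:p}
p_j=q_0^jM(j).
\end{equation}

\begin{lemma}\label{lem:W}
For $K\ge1$, we have $W(K)=\Omega(K^{-1}e^{-K/\mu_w})$ and $W(K)=O(K^2e^{-K/\mu_w})$.
\end{lemma}

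\begin{proof}
Sum~\eqref{eq:p} over $j\ge K/t$. The first term and a geometric series give
\[
\tfrac12\,q_0^{K/t}M(K/t)\le M(K)\le\tfrac52\,q_0^{K/t}M(K/t).
\]
Iterate this $L=\lceil\log_tK\rceil$ times. We have $M(K/t^L)=1$ and $2^L\le2K$, and the exponents of $q_0$ add up to $K/(t-1)+O(1)$. This proves both bounds for $M$.

Cutting a block at a level with at least $K$ leaves produces a block with $m\ge K$ and a sequence of integers $\ge2$. Therefore $M(K)\le W(K)\le C(q_0)M(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w}]
Generate the tree from independent blocks as in Section~\ref{sec:gf}. It uses at most $n$ of them, so
\[
\P_n(w\ge K)\le nW(K)/u_n.
\]
Let $L=\lfloor n/(2\nu)\rfloor$. If the tree has width at most $K$, then the first $L$ blocks either have total size greater than $n$ or all have width less than $K+2$. By Chebyshev's inequality,
\[
\P_n(w\le K)=O\bigl(1/n+e^{-LW(K+2)}\bigr).
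\]
Put $K_\pm=\mu_w(\log n\pm\sigma\log\log n)$. Lemma~\ref{lem:W} gives $nW(K_+)=O((\log n)^{2-\sigma})$ and $LW(K_-+2)=\Omega((\log n)^{\sigma-1})$. Thus $\P_n(w\le K_-)=O(1/n)$, and the concentration follows. Taking $\sigma=3$, we also obtain
\[
K_-\bigl(1-O(1/n)\bigr)\le\E_nw\le K_++\sum_{K>K_+}nW(K)/u_n=K_++O(1).
\]
The expansion of $\mu_w$ is derived in the appendix.
\end{proof}

\begin{remark}\label{rem:w}
In~\cite[Theorem~5]{HKW}, the factor $t-1$ appears as $1/(t-1)$, which is correct only for $t=2$. The key estimate there has the order $q_0^{K/(t-1)}$, as in Lemma~\ref{lem:W}. The exponent is inverted in the final step, where $S=1/q_0^{t-1}$ is introduced.
\end{remark}

\section{The Number of Leaves on the Last Level}

This parameter depends only on the last block. As in~\cite{HKW}, we allow \emph{canonical forests} with $r$ roots. These are the level sequences with $1\le c_0\le r$ in place of $c_0=1$.

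\begin{theorem}\label{thm:m}
In a uniformly random canonical forest of size $n$ with $r$ roots, the probability that $m=jt$ is $p_j+O(\vartheta^nR^j)$, uniformly in $j$ and $r$. The mean and variance are $\mu_m+O(\vartheta^n)$ and $\sigma_m^2+O(\vartheta^n)$, uniformly in $r$, where $\mu_m=\E m(\beta)$ and $\sigma_m^2=\Var m(\beta)$. As $t\to\infty$, we have $\mu_m=2t+o(1)$ and $\sigma_m^2=2t^2+o(1)$.
\end{theorem}

\begin{proof}
A forest is a possibly empty run of entries $\ge2$, followed by a sequence of blocks. Let $A(q)$ count the admissible runs. Let $A_j(q)$ and $B_j(q)$ count the runs and the blocks with last entry $j$. Then all forests, and those with $m=jt$, are counted by
\[
F=\frac{A}{1-B}\qquad\text{and}\qquad F_j=A_j+\frac{AB_j}{1-B}.
\]
For $|q|\le R$ and all $r$, we have $|A|\le C(R)$ and $|A_j|,|B_j|\le R^jC(R)$. Also, $A(q_0)\ge1$ and $B_j(q_0)=p_j$. The residue theorem gives
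\[
q_0^n[q^n]F=A(q_0)/\nu+O(\vartheta^n),\qquad
q_0^n[q^n]F_j=p_jA(q_0)/\nu+O(\vartheta^nR^j).
\]
Division yields the probabilities, and summation over $j$ yields the moments.

By~\eqref{eq:p}, we have $p_j\le q_0^j$, with equality for $j\le t$. As $\sum_jp_j=1$, this gives $2q_0-1\le q_0^{t+1}$. So the mean and variance of $m(\beta)/t$ are exponentially close, in $t$, to those of the distribution $(2^{-j})_{j\ge1}$, which both equal $2$.
\end{proof}

Lemma~\ref{lem:G} with $q=q_0$ and $v=\omega=1$ gives the series for $\sum_jp_ju^{jt}$ by which the $p_j$ are defined in~\cite{HKW}.

\begin{remark}\label{rem:m}
The error term in~\cite{HKW} is $O(Q^nU^{jt})$. There $Q,U<1$ are chosen, by means of~\cite[Proposition~10]{EHP}, so that $R_1=q_0/Q<U^{t-1}$ and $F$ is meromorphic in $|q|\le R_1$ with $q_0$ as its only pole.

For trees, these two properties give the same error term here. Indeed, $F_1=qF$ and
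\[
F_j=q^j\sum_{i\ge j/t}F_i=q^j\Bigl(F-1-\sum_{i<j/t}F_i\Bigr)\qquad(j\ge2).
\]
The second form continues $(q-q_0)F_j$ analytically to $|q|\le R_1$. It also bounds this function by $O(R_1^j)$, since $\prod_j(1+R_1^j)<\infty$. So the first form remains valid there. Inserting the bound into it repeatedly gives $O(R_1^{j(1+1/t+\dots+1/t^L)})$ for every fixed $L$, and hence $O(U^{jt})$. Now integrate over $|q|=R_1$.

This error term cannot hold uniformly in $r$ as stated in~\cite{HKW}. For $j=n\le r$, the forest $(n)$ has probability of order $q_0^n$, whereas $p_n=o(q_0^n)$, and the values given there for $t=2$ satisfy $QU^2<1/2\le q_0$.
\end{remark}

\section{The Path Length}\label{sec:l}

In terms of the level sequence, $\ell=t\sum_i(i+1)c_i$. The depths of the internal vertices sum to $\ell/t-n$ and those of the leaves to $(1-1/t)\ell+n$. So the following theorem also covers the internal and the external path length.

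\begin{theorem}\label{thm:l}
For every $t\ge2$, the path length is asymptotically normal, with mean $\mu_{\tpl}n^2+O(n)$ and variance $\sigma_{\tpl}^2n^3+O(n^2)$, where
\[
\mu_{\tpl}=\frac t2\mu_h,\qquad\sigma_{\tpl}^2=\frac{t^2}3\sigma_h^2>0.
\]
For $t\ge30$,
\begin{align*}
\mu_{\tpl}&=\frac t4+\frac{t^2-2t}{2^{t+4}}+\frac{2t^3+3t^2-8t}{2^{2t+6}}
+\frac{9t^4+45t^3+2t^2-88t}{2^{3t+9}}+\frac{0.048t^5}{2^{4t}}\eps,\\
\sigma_{\tpl}^2&=\frac{t^2}{12}+\frac{-t^4+5t^3-2t^2}{3\cdot2^{t+4}}
+\frac{-4t^5+4t^4+27t^3-14t^2}{3\cdot2^{2t+6}}\\
&\qquad+\frac{-27t^6-72t^5+237t^4+302t^3-232t^2}{3\cdot2^{3t+9}}+\frac{0.078t^7}{2^{4t}}\eps.
\end{align*}
\end{theorem}

The idea is to remove the first block. This gives one recursion, from which we obtain both the moments and the characteristic function.

\begin{proof}
Write $\mu=\mu_h$, $\sigma=\sigma_h$ and $X(T)=\ell(T)/t-\mu n(T)^2/2$. If $T=\beta T'$ has size $n$, then $\ell(T)=\ell(\beta)+th(\beta)(n-N)+\ell(T')$. Hence $X(T)=Y_n+X(T')$ with
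\[
Y_n=n\xi+\eta,\qquad\xi=h(\beta)-\mu N,\qquad\eta=\ell(\beta)/t-h(\beta)N+\mu N^2/2.
\]
We have $|\xi|\le N$ and $|\eta|\le N^2$. By~\eqref{eq:const}, $\E\xi=0$ and $\E\xi^2=\sigma^2\nu$.

For a function $g$, let $S_n(g)=q_0^n\sum_{T\in\calT_n}g(X(T))$. This equals $u_n\E_ng(X)$ for $n\ge0$ and vanishes for $n<0$. Splitting off the first block gives
\begin{equation}\label{eq:rec}
S_n(g)=\E\,S_{n-N}\bigl(g(Y_n+\cdot\,)\bigr)\qquad(n\ge1).
\end{equation}

\emph{Mean and variance.} If $x_n=0$ for $n\le0$ and $x_n=\E x_{n-N}+r_n$ for $n\ge1$, then $x_n=\sum_{j=1}^nr_ju_{n-j}$, as one sees from generating functions. For $a_n=u_n\E_nX$, equation~\eqref{eq:rec} has this form with
\[
r_n=\E(Y_nu_{n-N})=\E\eta/\nu+O(n\vartheta^n)
\]
by~\eqref{eq:u}. Thus $a_n=cn+O(1)$ for a constant $c$. It follows that $a_{n-N}=cn+O(N)$, also when $N>n$. For $b_n=u_n\E_nX^2$, we therefore get
\[
r_n=2\,\E(Y_na_{n-N})+\E(Y_n^2u_{n-N})=\sigma^2n^2+O(n),
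\]
and so $b_n=\sigma^2n^3/(3\nu)+O(n^2)$. Hence $\E_nX=O(n)$ and $\Var_nX=\sigma^2n^3/3+O(n^2)$.

\emph{Normality.} Fix a real $x$, on which the $O$-constants may depend. Let $\theta=xn^{-3/2}$. For $j\le n$, we compare
\[
\chi_j=S_j(e^{i\theta\,\cdot})\qquad\text{with}\qquad u_jg_j,
\quad\text{where } g_j=e^{-\sigma^2\theta^2j^3/6}.
\]
For $N\le j\le n$, the logarithm of $g_{j-N}/g_j$ is bounded, and Taylor's formula gives
\begin{align*}
e^{i\theta Y_j}&=1+i\theta j\xi-\tfrac12\theta^2j^2\xi^2+O(N^6n^{-3/2}),\\
g_{j-N}/g_j&=1+\tfrac12\theta^2j^2\sigma^2N+O(N^2n^{-2}).
\end{align*}
The product is $1+Z_j+O(N^6n^{-3/2})$, where
\[
Z_j=i\theta j\xi+\tfrac12\theta^2j^2(\sigma^2N-\xi^2).
\]
Since $\E Z_j=0$, estimate~\eqref{eq:u} gives $\E(u_{j-N}Z_j)=O(j^2\vartheta^jn^{-3/2})=O(n^{-3/2})$. Using $\E u_{j-N}=u_j$, we find for $1\le j\le n$ that
\[
\E(e^{i\theta Y_j}u_{j-N}g_{j-N})=u_jg_j+O(n^{-3/2}),
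\qquad\text{while}\qquad\E(e^{i\theta Y_j}\chi_{j-N})=\chi_j
\]
by~\eqref{eq:rec}. So $D_j=|\chi_j-u_jg_j|$ vanishes for $j\le0$ and satisfies $D_j\le\max_{l<j}D_l+O(n^{-3/2})$. Thus $D_n=O(n^{-1/2})$, and $\E_n\exp(ixX/n^{3/2})\to e^{-\sigma^2x^2/6}$. L\'evy's continuity theorem gives the limit law. The expansions are derived in the appendix.
\end{proof}

\begin{remark}\label{rem:l}
The formula for $\mu_{\tpl}$ is in~\cite{HKW}. The formula for $\sigma_{\tpl}^2$ is not, but it agrees with the tables there. It shows that $-6t^5+6t^4$ in~\cite[Theorem~7]{HKW} should read $-4t^5+4t^4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} C.~Banderier and P.~Hitczenko, \emph{Enumeration and asymptotics of restricted compositions having the same number of parts}, Discrete Appl. Math. \textbf{160} (2012), 2542--2554; arXiv:1201.6116.

\bibitem{Bender} E.~A. Bender, \emph{Central and local limit theorems applied to asymptotic enumeration}, J. Combin. Theory Ser.~A \textbf{15} (1973), 91--111.

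\bibitem{BC} E.~A. Bender and E.~R. Canfield, \emph{Locally restricted compositions II. General restrictions and infinite matrices}, Electron. J. Combin. \textbf{16} (2009), Research Paper 108.

\bibitem{Boyd} D.~W. Boyd, \emph{The asymptotic number of solutions of a diophantine equation from coding theory}, J. Combin. Theory Ser.~A \textbf{18} (1975), 210--215.

\bibitem{DFLS} P.~Duchon, P.~Flajolet, G.~Louchard and G.~Schaeffer, \emph{Boltzmann samplers for the random generation of combinatorial structures}, Combin. Probab. Comput. \textbf{13} (2004), 577--625.

\bibitem{EHP} C.~Elsholtz, C.~Heuberger and H.~Prodinger, \emph{The number of Huffman codes, compact trees, and sums of unit fractions}, IEEE Trans. Inf. Theory \textbf{59} (2013), 1065--1075; arXiv:1108.5964.

\bibitem{FP} P.~Flajolet and H.~Prodinger, \emph{Level number sequences for trees}, Discrete Math. \textbf{65} (1987), 149--156.

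\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.

\bibitem{Gourdon} X.~Gourdon, \emph{Largest component in random combinatorial structures}, Discrete Math. \textbf{180} (1998), 185--209.

\bibitem{HKW} C.~Heuberger, D.~Krenn and S.~Wagner, \emph{Canonical trees, compact prefix-free codes and sums of unit fractions: a probabilistic analysis}, 2015, arXiv:1503.08791.

\bibitem{KMN} J.~Koml\'os, W.~Moser and T.~Nemetz, \emph{On the asymptotic number of prefix codes}, Mitt. Math. Sem. Giessen \textbf{165} (1984), 35--48.

\bibitem{Kop} G.~Kopitzke, \emph{The Gini index of an integer composition}, 2026, arXiv:2611.23542.

\end{thebibliography}

\appendix
\section{Details on the Constants}

We evaluate $\Lambda(0)=\log(1/q_0)$, $\Lambda'(0)=\mu_f$ and $\Lambda''(0)=\sigma_f^2$ for the function $\Lambda$ of Section~\ref{sec:h}. The starting point is the equation for the dominant pole used in~\cite{HKW}. We derive it for blocks by adding one level, as in~\cite{FP}. Put $\hp j=1+t+\dots+t^{j-1}$.

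\begin{lemma}\label{lem:G}
Let $0<q<1$ and $v,\omega>0$. Suppose that $G(u)=\sum_\beta q^{n(\beta)}u^{m(\beta)}v^{d(\beta)}\omega^{h(\beta)}$ satisfies $G(1)=1$. Then, for $0\le u\le1$ and $y_i=q^{\hp i}u^{t^i}$,
\begin{equation}\label{eq:G}
G(u)=\sum_{j\ge1}\frac{v\omega^jy_j}{1-y_j}\prod_{i=1}^{j-1}\frac{1-v-y_i}{1-y_i}.
\end{equation}
\end{lemma}

\begin{proof}
Append an entry $j\in\{1,\dots,m(\beta)\}$ to a block $\beta$. This raises $h$ by one, and it raises $d$ by one unless $j=m(\beta)$. The choices $j\ge2$ produce every block except $(1)$. The choice $j=1$ has total weight $v\omega y_1G(1)=v\omega y_1$, which is the weight of $(1)$. Summing over $j$ therefore gives
\[
G(u)=\frac{v\omega y_1}{1-y_1}+\omega\,\frac{1-v-y_1}{1-y_1}\,G(y_1).
\]
Iterate this. The remainder tends to zero because $G(y_j)\le y_j\le q^{\hp j}$.
\end{proof}

\subsection*{A series for $\Lambda$}
Let $f=h$ and $t\ge4$, or $f=d$ and $t\ge11$. Put $k=t+1$ and $x=e^s$. For small real $s$, apply~\eqref{eq:G} with $u=1$, $1/q=z=e^{\Lambda(s)}$, and $(v,\omega)=(1,x)$ or $(x,1)$, respectively. After multiplication by $z-1$, it can be rearranged to $z=1+x-\phi(z)$, where
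\[
\phi(z)=\sum_{j\ge2}(-x)^j\prod_{i=2}^j\frac1{z^{\hp i}-1}\quad\text{for }h,
\qquad
\phi(z)=\frac{x^3-(z^k-1)\tau}{z^k-(1+x-x^2)}\quad\text{for }d.
\]
Here $\tau$ is $z-1$ times the sum of the terms with $j\ge3$ in~\eqref{eq:G}. In both cases the main part of $\phi$ is
\[
\phi_0(z)=\frac{x^a}{z^k-g},\qquad
(a,g)=(2,1)\text{ for }h,\qquad(a,g)=(3,1+x-x^2)\text{ for }d.
\]

Now let $s$ and $z$ be complex with $|s|\le0.1$ and $|z-1-x|\le0.09$. Then $|x-1|<0.106$, $|z|>1.8$ and $|z|^{\hp3}>1.8\cdot18^t$. It follows that
\[
|\phi|\le0.07,\qquad\frac{|x|^a}{|z|^k-|g|}\le0.07,\qquad|\phi-\phi_0|\le18^{-t}/20.
\]
(For $d$, each factor of the product in~\eqref{eq:G} has modulus below $4$, so $|\tau|\le30\cdot1.8^{-\hp3}$.)

By Rouch\'e's theorem, $z=1+x-\phi(z)$ has exactly one solution $\zeta(s)$ in this disc. At $s=0$, the alternating series for $h$ and the bound $1/q_0>5/3$ give $0<2-1/q_0<1/((5/3)^5-1)<0.09$. Hence $\Lambda=\log\zeta$ near $s=0$. The residue theorem and an integration by parts give Lagrange's formula
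\[
\log\zeta(s)=\log(1+x)-\frac1{2\pi\mathrm i}\oint_{|z-1-x|=0.09}
\log\Bigl(1+\frac{\phi(z)}{z-1-x}\Bigr)\frac{dz}z.
\]
Replacing $\phi$ by $\phi_0$ changes the right-hand side by at most
\[
\frac{0.09}{1.8}\cdot\frac{18^{-t}/20}{0.09-0.07}=\frac{18^{-t}}8.
\]
By Cauchy's estimate, it changes the value and the first two derivatives at $s=0$ by at most $25\cdot18^{-t}$. After the replacement, expand the logarithm and use $\phi_0^i=x^{ai}\sum_{j\ge i}\binom{j-1}{i-1}g^{j-i}z^{-kj}$. Termwise integration turns the right-hand side into
\[
\log(1+x)-\sum_{1\le i\le j}\lambda_{ij}\,x^{ai}g^{j-i}\Bigl(\frac{1+x}2\Bigr)^{-kj-i},
\qquad
\lambda_{ij}=\binom{j-1}{i-1}\frac{(kj+1)\cdots(kj+i-1)}{i!\,2^{kj+i}}.
\]
Thus, up to errors of at most $25\cdot18^{-t}$,
\begin{equation}\label{eq:series}
\Lambda(0)=\log2-\sum\lambda_{ij},\qquad
\mu_f=\frac12+\frac12\sum\lambda_{ij}e_{ij},\qquad
\sigma_f^2=\frac14-\frac14\sum\lambda_{ij}(e_{ij}^2-e'_{ij}),
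\end{equation}
where $(e_{ij},e'_{ij})$ is $(kj-3i,\,kj+i)$ for $h$ and $((k+2)j-7i,\,(k+16)j-15i)$ for $d$.

The six terms with $j\le3$ give the expansions of $\mu_h$ and $\mu_d$ in Theorems~\ref{thm:h} and~\ref{thm:d}. The three terms with $j\le2$ give those of $\sigma_h^2$ and $\sigma_d^2$. The terms with $j=3$ contribute $-P_f/2^{3t+9}$ to $\sigma_f^2$, where, in our ranges of $t$,
\begin{align*}
P_h&=27t^4+72t^3-237t^2-302t+232\in[0,33t^4],\\
P_d&=27t^4-36t^3-381t^2+334t+728\in[0,27t^4].
\end{align*}

\subsection*{The remainders}
We have $1/i!\le j^{j-i}/j!$. Also $(kj+1)\cdots(kj+i-1)\le((k+\frac12)j)^{i-1}$, by the inequality between the arithmetic and the geometric mean. So the binomial theorem gives
\[
\sum_{i=1}^j\lambda_{ij}\le L_j:=\frac{j^{j-1}}{j!}\,\frac{(t+7/2)^{j-1}}{2^{(t+2)j}},
\qquad\text{in particular}\quad L_4=\frac{(t+7/2)^3}{96\cdot2^{4t}}.
\]
For $j\ge4$, consecutive terms of $j^2L_j$ have ratio $(1+1/j)^{j+1}(t+7/2)/2^{t+2}$. This is at most $0.36$ for $t\ge4$ and at most $0.006$ for $t\ge11$.

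For $h$, we have $0\le e_{ij}\le kj$ and $|e_{ij}^2-e'_{ij}|\le(kj)^2$. So the terms with $j\ge4$ contribute at most $3.2kL_4$ to $\mu_h$ and at most $6.4k^2L_4$ to $\sigma_h^2$, in absolute value. For $d$, we have $0\le e_{ij}\le(k+2)j-7$ and $|e_{ij}^2-e'_{ij}|\le(k+2)^2j^2$, and the corresponding bounds are $2.1kL_4$ and $4.1(k+2)^2L_4$.

Measured in the units below, all these errors decrease with $t$, so it suffices to insert the smallest $t$.
\[
\begin{array}{c|c|c|c|c|c|c}
&\text{range}&\text{unit}&j=3&j\ge4&25\cdot18^{-t}&\text{claimed total}\\\hline
\mu_h&t\ge4&t^42^{-4t}&&0.275&0.061&0.55\\
\sigma_h^2&t\ge4&t^42^{-3t}&0.065&0.172&0.004&0.26\\
\mu_d&t\ge11&t^42^{-4t}&&0.055&0.001&0.06\\
\sigma_d^2&t\ge11&t^42^{-3t}&0.053&0.001&0.001&0.056
\end{array}
\]
For $t\ge30$, the same bounds show that the terms with $j\le3$ give $\mu_h$ and $\sigma_h^2$ up to $0.05t^42^{-4t}$ and $0.1t^52^{-4t}$. Multiplication by $t/2$ and $t^2/3$ yields the expansions in Theorem~\ref{thm:l}.

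For $t\ge10$, we have $L_{j+1}\le L_j/100$. So~\eqref{eq:series} gives $\Lambda(0)=\log2-\delta$ with $\delta=2^{-t-2}+0.086\,t4^{-t}\eps$. In
\[
\frac1{\Lambda(0)}=\frac1{\log2}+\frac\delta{\log^22}+\frac{\delta^2}{\Lambda(0)\log^22},
\]
the error in the second term is below $0.18\,t4^{-t}$, and the third term is below $0.02\,t4^{-t}$. This is the expansion in Theorem~\ref{thm:w}.

\subsection*{The height for $t=2$ and $t=3$}
Here three decimals are enough. Put
\[
\kappa_j=(-1)^{j-1}\prod_{i=1}^j\frac{q^{\hp i}}{1-q^{\hp i}},\qquad
\alpha_j=\sum_{i=1}^j\frac{\hp i}{1-q^{\hp i}},\qquad
\gamma_j=\sum_{i=1}^j\frac{\hp i^2q^{\hp i}}{(1-q^{\hp i})^2}.
\]
Lemma~\ref{lem:G} says that $\sum_je^{js}\kappa_j=1$ at $q=e^{-\Lambda(s)}$. Differentiating twice gives $\mu_h=\Sigma_1/\Sigma_0$ and $\sigma_h^2=\Sigma_2/\Sigma_0$, where at $q=q_0$,
\[
\Sigma_0=\sum_j\alpha_j\kappa_j,\qquad
\Sigma_1=\sum_jj\kappa_j,\qquad
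\Sigma_2=\sum_j\bigl((j-\mu_h\alpha_j)^2+\mu_h^2\gamma_j\bigr)\kappa_j.
\]
On $[1/2,3/5]$, the ratio $|\alpha_{j+1}\kappa_{j+1}|/|\alpha_j\kappa_j|$ is at most $3.2\cdot0.28$ for $j=1$ and at most $5\cdot0.03$ for $j\ge2$. Hence the alternating series $\sum_j\alpha_j\kappa_j=q\frac{d}{dq}\sum_j\kappa_j$ is positive, and a change of sign of $\sum_j\kappa_j-1$ locates $q_0$. On the intervals below, the terms with $j\ge4$ contribute less than $10^{-6}$ to $\sum_j\kappa_j$ and less than $2\cdot10^{-4}$ to each $\Sigma_l$. The first three terms give the following values, each with an error below $0.003$.
\[
\begin{array}{c|c|c|c|c|c|c}
t&\text{interval for }q_0&\Sigma_0&\Sigma_1&\Sigma_2&\mu_h&\sigma_h^2\\\hline
2&[0.55736,\,0.55738]&1.351&0.745&0.431&0.552&0.319\\
3&[0.52063,\,0.52065]&1.715&0.914&0.453&0.533&0.264
\end{array}
\]
The bounds of Theorem~\ref{thm:h} hold whenever $(\mu_h,\sigma_h^2)$ lies in $[0.488,0.556]\times[0.271,0.400]$ for $t=2$, and in $[0.519,0.540]\times[0.239,0.321]$ for $t=3$. Both conditions are met.

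\end{document}
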